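\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\a{\alpha}
\def\g{\gamma}
\def\d{\delta}
\def\e{\varepsilon}
\def\la{\lambda}
\def\th{\theta}
\def\s{\sigma}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\one{\mathbf{1}}
\def\Hf{\operatorname{Hf}}

\begin{document}
\title{\bf Long-range multi-point fluctuations of the polynuclear growth model with external sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the discrete polynuclear growth model with sources at both edges, Imamura and Sasamoto found the limiting joint law of the heights at one time and inside one scaling window. We determine how different windows depend on each other. For any number of windows, at equal or different times, the mixed centered moments of the events defining the joint distribution function are given to leading order by a Wick sum. Its pair kernel is $zz'/(z-z')^2$, where $z$ and $z'$ parametrize the slopes of the limit shape. One formula covers the Airy region, the GOE$^2$ points and the Gaussian regions. For smooth observables it holds at every separation beyond the correlation length, uniformly in the times and the sources, with an error exponent that is optimal up to the endpoint.

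\vspace{3mm}\noindent
[Keywords: polynuclear growth; KPZ universality class; last passage percolation; Airy process; Wick formula]
\end{abstract}

\section{Introduction}
The polynuclear growth (PNG) model is one of the solvable members of the Kardar--Parisi--Zhang (KPZ) class. At a time of order $N$ the height of its droplet fluctuates on the scale $N^{1/3}$, and over distances of order $N^{2/3}$ it is described by the Airy process \cite{J00,PS,J03}. Sources at the edges can produce flat facets with Gaussian fluctuations. Baik and Rains \cite{BR} found the one-point laws in this situation. Imamura and Sasamoto \cite{IS} found the equal-time multi-point laws: the Airy process on the curved part, Brownian motion on a facet, and transition processes where they meet.

These results have since been extended to several sources \cite{BP}, to the exclusion process \cite{BFP,CFP}, and to unequal times \cite{JR,DV,LL}. Each of the limit processes describes one window, that is, a set of points where the limit shape has asymptotically the same slope. The dependence between different windows is lost in such a limit.

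Some information on it can be obtained by taking the scaling limit first and separating the points afterwards. For the Airy process one has
\begin{equation}\label{widom}
\P[\mathcal A(0)\le s_1,\ \mathcal A(\tau)\le s_2]=F_2(s_1)F_2(s_2)+\frac{F_2'(s_1)F_2'(s_2)}{\tau^2}+O(\tau^{-4}),
\end{equation}
where $F_2$ is the GUE Tracy--Widom distribution \cite{Wi,AvM,ST}. The closest results before a scaling limit concern pairs of variables in other models. Bornemann \cite{Bo} found the first correction to independence for the two extreme eigenvalues of GUE. Asymptotic independence of the top eigenvalues of distant Wigner minors is proved in \cite{BCEHK}. Gu and Pu \cite{GP} found the decay of the spatial covariance of the narrow wedge KPZ equation at a fixed time, and observed that it comes from the noise near the origin.

In this paper we extend the multi-point theorem of \cite{IS} from one window to any number of windows, at equal or different times, and compute the dependence between them. Theorem \ref{main} and Corollary \ref{cor} treat distribution functions. Theorem \ref{smooth} treats smooth observables in the whole range of separations. Although the heights on the curved part are not Gaussian and their variances diverge, their mixed moments in distinct directions converge, with no normalization, to those given by Wick's formula.

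The proof does not use a Fredholm determinant. We first show that the dependence is created near the origin, and that it sees a window only through its slope. We may then replace a window by a facet of the same slope, created by a source. The correlation with a facet is a derivative with respect to the strength of that source, and this identifies the constants.

Several of the tools are borrowed. The upper tail bound rests on an identity of Rains \cite{Ra}, used as in \cite{EJS}. The chaining and localization arguments follow the approach of \cite{BSS,BSaS}. Lemma \ref{compare} is a form of the local stationarity studied in \cite{BBS}. The log-concavity argument is that of \cite{BKM}. Permutations of parameters were used in \cite{BEMSS} to study several directions jointly, for Busemann functions.

Section \ref{model} contains the model and the results. Section \ref{geo} gives the estimates on geodesics. Smooth observables are treated in Section \ref{sm} and distribution functions in Section \ref{df}. We conclude in Section \ref{end}.

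\section{Model and Multi-point Height Fluctuation}\label{model}
Let $\N=\{0,1,\dots\}$, $0<\a<1$, and $\g_\pm\in[0,1/\a)$ with $\g_+\g_-<1$. The weights $w(i,j)$, $(i,j)\in\N^2$, are independent and geometric with parameters $a_ib_j$:
\[
\P[w(i,j)=n]=(1-a_ib_j)(a_ib_j)^n,\qquad a_0=\g_-,\quad b_0=\g_+,\quad a_i=b_i=\a\ \ (i\ge1).
\]
For a site $v=(i,j)$ let $G(v)$ be the largest total weight of an up-right path from $0$ to $v$. A maximizing path is a geodesic. We call $r(v)=i-j$ the position and $t(v)=i+j$ the time of $v$. Then $G(v)$ is the PNG height $h(r(v),t(v)+1)$ of \cite{IS}.

Put $z_-=\g_-$, $z_+=1/\g_+\in(\a,\infty]$, and
\[
\zeta_0(v)=\frac{\sqrt i+\a\sqrt j}{\sqrt j+\a\sqrt i},\qquad
\zeta(v)=\max\{z_-,\min\{\zeta_0(v),z_+\}\}.
\]
The number $\zeta_0$ is the double critical point in the saddle point analysis of \cite{IS}. The number $\zeta$ parametrizes the slope of the limit shape. It increases along the curved part and equals $z_\pm$ on the two facets. The \emph{window} of slope $z$ and width $\e$ is
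\[
W(z,\e)=\{p=(i,j):\ |\zeta(p)-z|\le\e,\ \ \min(i,j)\ge\e^{-3}\}.
\]
There is no upper bound on the times of its sites. Each limit in Theorems 3.1(i) and 4.1 of \cite{IS} concerns one window, with $\e$ of order $N^{-1/3}$.

Fix $m\ge2$ and a compact interval $I\subset(\a,1/\a)$. Throughout,
\begin{equation}\label{slopes}
z_1,\dots,z_m\in I\cap[z_-,z_+],\qquad z_{k+1}-z_k\ge\d>0,\qquad \tau=\d/\e .
\end{equation}
When $\e\asymp N^{-1/3}$, the number $\tau$ measures the separation in units of $N^{2/3}$. We write
\[
\langle X_1,\dots,X_m\rangle=\E\prod_{k=1}^m(X_k-\E X_k),\qquad
\Hf(z)=\sum_{\pi}\prod_{\{k,l\}\in\pi}\frac{z_kz_l}{(z_k-z_l)^2},
\]
where $\pi$ runs over the partitions of $\{1,\dots,m\}$ into pairs. Thus $\Hf(z)=0$ for odd $m$.

\begin{theorem}\label{main}
Fix $\a,I,m$ and $c_0\in(0,1)$. Let all other data, including $\g_\pm$, vary along a sequence on which \eqref{slopes} holds and $\tau\to\infty$. Let $V_k\subset W(z_k,\e)$ be nonempty sets of at most $1/c_0$ sites, let $h_p\in\Z$, and put $Y_k=\max_{p\in V_k}(G(p)-h_p)$. Suppose that there are scales $\s_k$ with
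\begin{equation}\label{hyp}
\tau^{c_0}\le\d\s_k\le\tau^{1/c_0},\qquad \P[G(p)\le h_p-\s_k]\ge c_0\quad(p\in V_k).
\end{equation}
Assume one of the following.

\noindent
(a) The number $\d$ is fixed.

\noindent
(b) Each $V_k$ is a single site, and $\P[Y_k\le s\s_k]\to\Psi_k(s)$ for all real $s$, with $\Psi_k$ differentiable at $0$.

\noindent
Then
\begin{equation}\label{maineq}
\big\langle 1_{\{Y_1\le0\}},\dots,1_{\{Y_m\le0\}}\big\rangle
=\Hf(z)\prod_{k=1}^m\P[Y_k=0]+o\Big(\prod_{k=1}^m\frac1{\d\s_k}\Big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Suppose in addition that the sites of each $V_k$ have a common time, which may depend on $k$, and that $\P[Y_k\le s\s_k]\to\Psi_k(s)$ for all $s$, with $\Psi_k$ positive and differentiable at $0$. Then $\s_k\P[Y_k=0]\to\Psi_k'(0)$, and
\begin{align*}
&\P[G(p)\le h_p\text{ for all }p\in V_1\cup\dots\cup V_m]-\prod_{k}\P[Y_k\le0]\\
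&\qquad=\sum_{k<l}\frac1{\s_k\s_l}\bigg\{\frac{z_kz_l}{(z_k-z_l)^2}\,\Psi_k'(0)\Psi_l'(0)\prod_{n\ne k,l}\Psi_n(0)+o(\d^{-2})\bigg\}.
\end{align*}
\end{corollary}

For $f:\Z^n\to\mathbb R$ put $Df(x)=f(x+\one)-f(x)$, where $\one=(1,\dots,1)$, and let $\|\cdot\|$ be the maximum norm. An \emph{observable} of a set of sites is a variable $X=f(G(p_1),\dots,G(p_n))$, where the $p_i$ lie in the set and $|f(x)-f(y)|\le\|x-y\|$. We write $DX=Df(G(p_1),\dots,G(p_n))$. The observable is \emph{smooth} if
\begin{equation}\label{smoothdef}
|Df(x)-Df(y)|\le\e\,(\|x-y\|+\d^{-1}).
\end{equation}
Examples are a single height, a maximum of heights, and $N^{1/3}$ times a function of the scaled heights with suitably bounded first and second derivatives.

\begin{theorem}\label{smooth}
For each $\nu\in(0,1)$ there is $C=C(\a,I,m,\nu)$ with the following property. If \eqref{slopes} holds with $\tau\ge C$, and $X_k$ is a smooth observable of $W(z_k,\e)$ for each $k$, then
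\begin{equation}\label{smootheq}
\Big|\langle X_1,\dots,X_m\rangle-\Hf(z)\prod_{k=1}^m\E DX_k\Big|\le C\d^{-m}\tau^{-\nu}.
\end{equation}
The constant does not depend on the sources, on the number of sites, or on their times.
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item In the setting of Theorems 3.1(i) and 4.1 of \cite{IS}, the scale $\s_k$ is their $d(\beta)N^{1/3}$ or $d_G(\g_\pm)N^{1/2}$. The function $\Psi_k(s)$ is their Fredholm determinant with all thresholds raised by $s$. For example, take the left GOE$^2$ point $\beta_-$ and a point $\beta_0$ inside the curved part, of slope $z$. The joint distribution function of the two scaled heights exceeds the product of its marginals by
\[
\frac{\g_-z}{(z-\g_-)^2}\,\frac{(F_1^2)'(s_1)\,F_2'(s_2)}{d(\beta_-)d(\beta_0)N^{2/3}}+o(N^{-2/3}),
\]
where $F_1$ is the GOE Tracy--Widom distribution.

\item Without sources ($\g_\pm=\a$), the convergence in (b) is the Tracy--Widom limit \cite{J00,DNV}. So the first correction in \eqref{widom} is valid at finite $N$ for all distances between $N^{2/3}$ and $N$, with the kernel above replacing $\tau^{-2}$. For bounded $\tau$ the windows merge into one.

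\item If $p,p'$ have slopes $z,z'\in I$ and all their coordinates are at least $N$, Theorem \ref{smooth} gives, for large $|z-z'|N^{1/3}$,
\[
\operatorname{Cov}(G(p),G(p'))=\frac{zz'}{(z-z')^2}\Big(1+O\big((|z-z'|N^{1/3})^{-\nu}\big)\Big).
\]

\item The bound \eqref{smootheq} is false for $\nu>1$. A distant site of slope $z_1$ also lies in $W(z_1-\e,\e)$. For $m=2$ and $z_2-z_1=\d$, this change of $z_1$ alters $\Hf(z)$ by an amount of order $\d^{-2}\tau^{-1}$.
\end{enumerate}

\section{Localization of Geodesics}\label{geo}
All slopes below stay in a compact subset of $(\a,1/\a)$, and the estimates are uniform there. The constants $c,C$, and the meaning of ``small'' and ``large'', never depend on the sources. For a random variable $U$ we write $U\preceq b$ if $\|\max(U,0)\|_P\le C_Pb$ for every $P\ge1$. An event is \emph{$\la$-rare} if its probability is at most $C_P\la^{-P}$ for every $P$. In proving that an event is $\la$-rare we may assume that $\la$ is large.

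\subsection{Moving the Sources}
For $M\in\N$ let $\mathcal E_M$ be the environment on $\Z^2$ with $a_M=\g_-$, $b_M=\g_+$, and all other parameters equal to $\a$. The original model is $\mathcal E_0$. The case $\g_\pm=\a$ is called homogeneous. For $u\le v$ let $L(u,v)$ be the largest weight of an up-right path from $u$ to $v$, not counting $w(u)$. Thus $L(u,v')\ge L(u,v)+L(v,v')$.

\begin{lemma}\label{rsk}
(i) The joint law of $G(p)$, $p\ge(M,M)$, is the same in $\mathcal E_0$ and $\mathcal E_M$.

\noindent
(ii) Let $V$ be a finite set of sites with a common time, and let $x\in\Z^V$. The variable $\max_{v\in V}(x_v+G(v))$ has a log-concave distribution function on $\Z$. So does $\max_{v\in V}(x_v+L(v,p))$, if $p\ge v+(1,1)$ for all $v\in V$.
\end{lemma}

\noindent{\bf Proof.}
(i) By the RSK correspondence, the $G(M,j)$, $0\le j\le n$, are the first rows of a chain of partitions. The parameters $a_0,\dots,a_M$ enter the law of this chain only through a Schur polynomial and the normalization, both of which are symmetric \cite{J03}. The heights with $i\ge M$ are functions of column $M$ of $G$ and of independent weights. So we may exchange $a_0$ and $a_M$, and then $b_0$ and $b_M$.

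(ii) Let $\Lambda$ be the union of the rectangles $[0,v]$, $v\in V$. RSK for a Young diagram \cite{Pak,Kr} is a bijection from $\N^\Lambda$ onto the arrays $\pi\in\N^\Lambda$ that increase weakly along rows and columns. If $v$ is the last site of $\Lambda$ on its diagonal, then $\pi(v)=G(v)$, and the sum of $\pi$ over that diagonal is the sum of $w$ over $[0,v]$. Hence the row and column sums of $w$ are linear in $\pi$. For $\g_\pm>0$, the probability of $\pi$ is therefore proportional to the exponential of a linear function.

Theorem 1.2 of \cite{HKS} states that $\sum f_1\sum f_2\le\sum f_3\sum f_4$ for nonnegative functions on $\Z^n$ such that
\[
f_1(\pi)f_2(\pi')\le f_3\big(\lfloor\tfrac{\pi+\pi'}2\rfloor\big)f_4\big(\lceil\tfrac{\pi+\pi'}2\rceil\big)\quad\text{for all }\pi,\pi'.
\]
Take for $f_1,\dots,f_4$ the probability of $\pi$ restricted to $\max_V(x_v+\pi(v))\le s-1,\ s+1,\ s,\ s$. The rounded averages are again increasing arrays, and their sum is $\pi+\pi'$, so the hypothesis holds. This proves the first claim; a vanishing $\g_\pm$ is covered by continuity. For the second, decompose according to the first step from $V$ and reflect the lattice about $p$. \qed

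\medskip
We record a consequence of log-concavity. Let $H$ run through log-concave distribution functions on $\Z$, let $\s\to\infty$, and let $H(\lfloor s\s\rfloor)\to\Psi(s)$ at the continuity points of $\Psi$. If $\Psi$ is positive and differentiable at $0$, then
\begin{equation}\label{llt}
\s\,(H(0)-H(-1))\to\Psi'(0).
\end{equation}
Indeed, $\log H(0)-\log H(-1)$ lies between the difference quotients of $\log H$ over $[0,s\s]$ and $[-s\s,0]$, and $s>0$ can be taken arbitrarily small.

\subsection{Passage Time Estimates}
Put
\[
\beta(z)=\frac{(z-\a)^2-(1-\a z)^2}{(z-\a)^2+(1-\a z)^2},\quad
x_z(v)=r(v)-\beta(z)t(v),\quad
g_z(v)=\frac{\a\,i}{z-\a}+\frac{\a z\,j}{1-\a z}.
\]
Here $\beta'>0$, and $\zeta_0(v)=z$ exactly when the \emph{offset} $x_z(v)$ vanishes. Let $q_z(T)$ be a site of time $T$ with $|x_z|\le1$. Differentiation gives $\partial_zg_z(v)=-k(z)x_z(v)$ with $k$ smooth and positive. So for $v\in\N^2$,
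\begin{equation}\label{taylor}
g_y(v)=g_z(v)-k(z)(y-z)x_z(v)+O\big((y-z)^2t(v)\big).
\end{equation}
The homogeneous limit shape is $g(v)=g_{\zeta_0(v)}(v)=(\a^2(i+j)+2\a\sqrt{ij})/(1-\a^2)$. It satisfies $0\le g_z(v)-g(v)\le Cx_z(v)^2/t(v)$.

\begin{lemma}\label{one}
In every $\mathcal E_M$ and for $u\le v$,
\begin{align}
g(v-u)-L(u,v)&\preceq t(v-u)^{1/3},\label{low}\\
L(u,v)-\max_{z\in J}g_z(v-u)&\preceq 1/|J|.\label{up}
\end{align}
In \eqref{low}, $\zeta_0(v-u)$ lies in a compact subset of $(\a,1/\a)$. In \eqref{up}, the direction of $v-u$ is arbitrary, and $J\subset[z_-,z_+]$ is an interval in such a compact set.
\end{lemma}

\noindent{\bf Proof.}
Deleting the first row, the first column and the source lines from the rectangle does not increase the passage time, and it changes $g$ by $O(1)$. So it suffices to prove \eqref{low} for a homogeneous height $G(v)$. By \cite{DNV}, this height has Tracy--Widom fluctuations about $g(v)$, on the scale $t(v)^{1/3}$, along every sequence of growing rectangles with bounded aspect ratios. Hence $\P[|G(v)-g(v)|>Ct(v)^{1/3}]\le1/4$ uniformly. By Lemma \ref{rsk}(ii), the logarithm of the distribution function then has slope at least $ct(v)^{-1/3}$ to the left of $g(v)-Ct(v)^{1/3}$. This gives \eqref{low}.

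For \eqref{up}, let $y<y'$ trisect $J$. Add to the rectangle $[u,v]$ a left column of geometric weights with parameters $b_jy$, a bottom row with parameters $a_i/y'$, and a corner of weight zero. The new passage time $L^*\ge L(u,v)$ is the sum of the bottom row and of the increments along the right side. Tilting by $(y'/y)^{\text{bottom sum}}$ changes the bottom parameters to $a_i/y$. For these parameters the right increments are independent and geometric with parameters $b_jy$; this is the Burke property \cite{Em}. Therefore
\[
\E(y'/y)^{L^*}=\prod_i\frac{1-a_i/y'}{1-a_i/y}\prod_j\frac{1-b_jy}{1-b_jy'}
\le C\exp\int_y^{y'}g_z(v-u)\frac{dz}z ,
\]
since the factor of each source is at most $2$. As $\log(y'/y)\ge c|J|$, we get \eqref{up}. \qed

\begin{lemma}\label{chain}
Let $\th\ge0$ be small, $T$ large and $M\ge1$.

\noindent
(i) For every site $o$,
\[
\max\{g_z(v)-L(o,o+v):\ v\in\N^2,\ t(v)\le T,\ |x_z(v)|\le\th t(v)+2\}\preceq T^{1/3}+\th^2T.
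\]
The same holds with $L(o-v,o)$.

\noindent
(ii) If $z$ lies in an interval $J\subset[z_-,z_+]$ of length $\eta\in(0,\th]$, then
\[
\max\{|G(v)-g_z(v)|:\ t(v)\le T,\ |x_z(v)|\le\th t(v)\}\preceq\th^2T+1/\eta .
\]
\end{lemma}

\noindent{\bf Proof.}
(i) Fix a large constant $l_0$. Sites with $t(v)<2^{l_0+2}$ contribute $O(1)$. Otherwise let $2^{n+2}\le t(v)<2^{n+3}$. For $l_0\le l\le n$ choose a site $v_l$ of time $2^l(\lfloor t(v)/2^l\rfloor-1)$, whose offset is within $1$ of the multiple of $2^{2l/3}$ nearest to $x_z(v)$. We use superadditivity along $0,v_n,\dots,v_{l_0},v$, translated by $o$.

The last step is bounded. A step $v_{l-1}-v_l$ has duration $2^{l-1}$ or $2^l$ and offset $O(2^{2l/3})$, so $g_z-g=O(2^{l/3})$ on it. On the first step $g_z-g=O(T^{1/3}+\th^2T)$. As $v$ varies, at most $C(T2^{-l})^{5/3}(1+\th T^{1/3})$ steps occur at level $l$, first steps included. By \eqref{low}, for $P\ge6$ the random losses have total $L^P$ norm at most
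\[
C\sum_{2^l\le T}2^{l/3}\big[(T2^{-l})^{5/3}(1+\th T^{1/3})\big]^{1/P}\le C(T^{1/3}+\th^2T).
\]
The reversed statement has the same proof.

(ii) The lower deviation is covered by (i), since $T^{1/3}\le\th^2T+1/\th$. For the upper one, put $q=q_z(2T)$ and use $L(0,v)\le L(0,q)-L(v,q)$. Apply \eqref{up} and \eqref{taylor} to the first term and (i) to the second. \qed

\subsection{Geodesics to a Window}
Left and right refer to the position $r$ at a given time. If both endpoints of a geodesic lie weakly to the left of a rightmost geodesic, then the whole geodesic does. This follows by exchanging segments between meeting points.

\begin{lemma}\label{cone}
Let $\th$ be small and $[y,y+\th]\subset[z_-,z_+]$. Outside a $\th^3T$-rare event, every geodesic from $0$ to a site $p$ with $\zeta_0(p)\le y$ satisfies
\[
\zeta_0(v)<y+\th\ \text{ when }t(v)\ge T,\qquad x_{y+\th}(v)\le\th T\ \text{ when }t(v)\le T .
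\]
Likewise, $\zeta_0(p)\ge y+\th$ implies $\zeta_0(v)>y$ and $x_y(v)\ge-\th T$ in these two ranges.
\end{lemma}

\noindent{\bf Proof.}
We first prove a tube estimate. Let $\eta$ be small, $[z-\eta,z+\eta]\subset[z_-,z_+]$, and let $o$ be any site. We claim that, outside an $\eta^3S$-rare event, all geodesics from $o$ to $o+q_z(S)$ satisfy $|x_z(v-o)|<\eta S$.

To simplify notation take $o=0$ and $q=q_z(S)$. A geodesic that reaches offset $\eta S$ contains a site $v$ with offset in $[\eta S,\eta S+2)$. Choose sites $v^+$ and $v^-$ with offsets in the same interval and times $2S$ and $-S$. Then
\[
L(0,q)=L(0,v)+L(v,q)\le L(0,v^+)+L(v^-,q)-L(v,v^+)-L(v^-,v).
\]
Subtract from each term its value under the linear function $g_z$; these values cancel. By Lemma \ref{chain}(i), the lower deviations of $L(0,q)$, $L(v,v^+)$ and $L(v^-,v)$ are $\preceq S^{1/3}$, uniformly in $v$. Apply \eqref{up} to $L(0,v^+)$ with $J=z+[c\eta,2c\eta]$, and to $L(v^-,q)$ with $J=z-[c\eta,2c\eta]$. By \eqref{taylor}, for small $c$ both centered terms are at most $-c'\eta^2S$ plus a variable $\preceq1/\eta\le S^{1/3}$. Markov's inequality gives the claim. The other side of the tube is symmetric.

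Now put $y_l=y+\th(1+2^{-l/6})/4$ and $q_l=q_{y_l}(2^lT)$ for $l\ge0$. For $l\ge1$ let $\Gamma_l$ be the rightmost geodesic from $0$ to $q_l$. Apply the tube estimate to it with $\eta=c\th2^{-l/6}$. The failure probabilities are at most $C_P(2^{l/2}\th^3T)^{-P}$, which is summable. For small $c$, on the remaining event, $\Gamma_l$ has $\zeta_0\in(y,y+\th)$ from time $2^{l-1}T$ on, and it passes to the left of $q_{l-1}$. If $2^{l-1}T\le t(p)\le2^lT$, a geodesic to $p$ thus lies weakly to the left of $\Gamma_l$. Up to time $2^{l-1}T$ it then lies weakly to the left of $\Gamma_{l-1}$, and so on. This proves the first inequality.

At time $\min(T,t(p))$ the geodesic has $x_{y_0}\le1$. Choose $o$ with $t(o)=0$ and $r(o)\in[\th T/2,\th T/2+2)$. By the tube estimate, outside a $\th^3T$-rare event the rightmost geodesic from $o$ to $o+q_0$ has $1<x_{y_0}<\th T$. It bounds our geodesic from the right, which proves the second inequality. The mirror statements follow by symmetry. \qed

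\medskip
From now on we work in $\mathcal E_M$ with $M=\lfloor\e^{-3}\rfloor$, unless stated otherwise. By Lemma \ref{rsk}(i) this preserves the joint law of the heights in all the windows. All weights in $\N^2$ before time $M$ are now homogeneous.

\begin{lemma}\label{two}
Let $z\in I\cap[z_-,z_+]$ and $T<M$, and let $\th$ be small. Outside a $\th^3T$-rare event, all geodesics from $0$ to $W(z,\e)$, and to the sites $q_z(S)$ with $T\le S<M$, satisfy $|\zeta_0(v)-z|\le4\th$ when $T\le t(v)<M$.
\end{lemma}

\noindent{\bf Proof.}
We may assume that $\th^3T$ is large, so $\th>\e$. For the sites $q_z(S)$ apply Lemma \ref{cone} in the homogeneous environment. For $p\in W(z,\e)$ we prove the lower bound, the upper one being symmetric. If $z_-\le z-2\th$, then $\zeta_0(p)\ge z-\th$, and Lemma \ref{cone} applies with the interval $[z-2\th,z-\th]$.

Suppose that $\g=z_->z-2\th$. Put $u_j=(M-1,j)$, and choose $j_*$ with $|x_\g(u_{j_*})|\le1$. If a geodesic from $0$ steps from $u_j$ to $(M,j)$ with $j>j_*$, then
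\begin{equation}\label{facet}
L(0,u_j)\ge L(0,u_{j_*})+\sum_{j_*\le l<j}w(M,l).
\end{equation}
For a large integer $s$ consider the block $sM^{2/3}\le j-j_*<(s+1)M^{2/3}$. Uniformly in the block, the right side of \eqref{facet} is at least $g_\g(u_j)$ minus a variable $\preceq s^{1/2}M^{1/3}$. This follows from \eqref{low} and Doob's inequality, after dropping the term $l=M$.

The left side of \eqref{facet} is unchanged if column $M$ is replaced by a fresh column with $a_M=\a$. In that environment use $L(0,u_j)\le L(0,v^*)-L(u_j,v^*)$, where $v^*=u_{j'}+q_\g(M)$ and $j'$ is the first index of the block. We have $x_\g(v^*)\le-csM^{2/3}$ and $t(v^*)\le C(M+sM^{2/3})$. Apply \eqref{up} with $J=\g-M^{-1/3}[1,2]$, then \eqref{taylor}, and Lemma \ref{chain}(i) with opening $CM^{-1/3}$. Uniformly in the block, the left side is at most $g_\g(u_j)-csM^{1/3}$ plus a variable $\preceq M^{1/3}$.

So it is $s$-rare that \eqref{facet} holds somewhere in the block. Sum over $s\ge c\th M^{1/3}$. Outside a $\th^3M$-rare event, every geodesic to the window leaves column $M-1$ at a site with $\zeta_0\ge\g-\th\ge z-3\th$. Up to that site it is also a geodesic of the environment with $a_M=\a$, and this part contains all its sites of time less than $M$. Lemma \ref{cone} in that environment, with the interval $[z-4\th,z-3\th]$, completes the proof. \qed

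\medskip
Let $J_z(S,\th)$ be the set of sites of time $S$ with $|\zeta_0-z|\le4\th$. The next lemma shows that a change of the early weights shifts all heights in a window by nearly the same amount.

\begin{lemma}\label{compare}
Let $C_0T\le S<M$, with $C_0$ a large constant, and let $\th$ be small with $\th^3S\ge1$. Let $J\subset\N^2$ be a set of consecutive sites of time $T$, and put $J'=J_z(S,\th)$, $q=q_z(S)$. There are integer variables $\Delta\ge0$ and $\xi(p)$, depending only on the weights after time $T$, such that $\E\Delta\le C\th|J|$ and
\[
|G(p)-G(q)-\xi(p)|\le\Delta
\]
whenever some geodesic to $p$ meets both $J$ and $J'$, and some geodesic to $q$ meets $J$.
\end{lemma}

\noindent{\bf Proof.}
Let $u$ be left of $u'$ in $J$, and $v$ left of $v'$ in $J'$. Paths from $u$ to $v'$ and from $u'$ to $v$ meet, so
\begin{equation}\label{quad}
L(u,v)+L(u',v')-L(u,v')-L(u',v)\ge0 .
\end{equation}
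These mixed differences are additive. Each is therefore at most the one formed with the endpoints of $J$ and $J'$, which we call $\Delta$. Fix $u_0\in J$ and put
\[
\xi(p)=\max_{v\in J',\,v\le p}\{L(u_0,v)-L(u_0,q)+L(v,p)\},
\]
with $\xi(p)=0$ if there is no such $v$. Under the hypothesis, $G(p)$ is the maximum of $G(u)+L(u,v)+L(v,p)$ over $u\in J$ and these $v$. Also $G(q)=\max_J(G(u)+L(u,q))$. Replacing $L(u,v)$ by $L(u,q)+L(u_0,v)-L(u_0,q)$ costs at most $\Delta$, and the inequality follows.

Let $\phi(r)$ be the mean of the homogeneous $L(0,v)$ with $t(v)=S-T$ and $r(v)=r$. By \eqref{quad} it is concave, and by Lemma \ref{one} it equals $g+O(S^{1/3})$. Comparison with difference quotients over a distance $S^{2/3}$ gives $\phi(r+2)-\phi(r)=2\partial_rg+O(S^{-1/3})$. Now $\E\Delta$ is a sum of $|J|-1$ differences of two such increments, at points $O(\th S)$ apart. Since $\partial_r^2g=O(1/S)$, each difference is $O(\th)$. \qed

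\section{Correlations of Smooth Observables}\label{sm}
In this section we prove Theorem \ref{smooth}. Replacing $\d$ by a fixed small multiple of itself changes only the constants in Theorems \ref{main} and \ref{smooth}. So we assume that $\d$ is small and $\tau$ is large. For a set $A\subset\N^2$ let $\F_A$ be generated by its weights. A superscript $A$ means that these weights have been replaced by independent copies. We write $\F_T$ when $A=\{t\le T\}$.

\subsection{Decoupling away from the Origin}
Put $T_n=2^n\lceil\d^{-3}\rceil$ and
\[
\mathcal T_k=W(z_k,\e)\cup\{q_{z_k}(S):T_0\le S<M\}.
\]
Let $\mathcal C_k$ be the sector $z_k-2\d/5<\zeta_0<z_k+2\d/5$, with the lower bound omitted for $k=1$ and the upper bound omitted for $k=m$. The sectors are disjoint. For a large constant $K$, let $\G_n$ be the event that, for every $k$, all geodesics from $0$ to $\mathcal T_k$ have these properties:
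\begin{enumerate}
\item[(G1)] they lie in $\mathcal C_k$ from time $T_n$ on;
\item[(G2)] up to time $T_n$ they have $x_{z_k}\le K\d T_n$ if $k<m$, and $x_{z_k}\ge-K\d T_n$ if $k>1$;
\item[(G3)] at time $T_0$ they have $|x_{z_k}|\le K\d T_n$.
\end{enumerate}
The complement of $\G_n$ is $2^n$-rare. Indeed, sites of $\mathcal T_k$ have $\zeta_0\le z_k+\d/5$ if $k<m$, and $\zeta_0\ge z_k-\d/5$ if $k>1$. So (G1) and (G2) follow from Lemma \ref{cone} with $\th=\d/5$. Property (G3) follows from Lemma \ref{two} with $\th=2^n\d$ when this is small, and it is automatic otherwise.

The finite sets
\[
A_n=\{v\in\N^2:\ t(v)\le T_n,\ \ x_{z_1}(v)\ge-K\d T_n,\ \ x_{z_m}(v)\le K\d T_n\}
\]
increase to $\N^2$. On $\G_n$, every geodesic to $\mathcal T_k$ lies in $A_n\cup\mathcal C_k$. To see this, note that by (G2) a site of such a geodesic with $t\le T_n$ and $x_{z_1}<-K\d T_n$ forces $k=1$, and then the site is in $\mathcal C_1$. The right side is the same. We write $X^{(n)}=\E[X\,|\,\F_{A_n}]-\E X$.

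\begin{lemma}\label{dec}
Let $X_k$ be observables of $\mathcal T_k$, not necessarily smooth. For $A\subset A_n$,
\begin{equation}\label{res}
|X_k-X_k^A|\preceq2^{8n}/\d,\qquad |X_k^{(n)}|\preceq2^{8n}/\d .
\end{equation}
Moreover, for every $P$,
\begin{equation}\label{local}
\Big|\langle X_1,\dots,X_m\rangle-\E\prod_kX_k^{(n)}\Big|\le C_P2^{-nP}\d^{-m}.
\end{equation}
\end{lemma}

\noindent{\bf Proof.}
Let $Z_l$ be the maximum of $|G(v)-g_{z_k}(v)|$ over $v\in\N^2$ with $t(v)\le T_l$ and $|x_{z_k}(v)|\le K2^l\d\,t(v)$. If $K2^l\d$ is small, Lemma \ref{chain}(ii) with $\eta=\d$ gives $Z_l\preceq2^{3l}/\d$. Otherwise $T_l\le C2^{4l}$, and bounding $G$ by the sum of all weights gives $Z_l\preceq T_l^2+1/\d$. The last term accounts for the site $(M,M)$. In both cases $Z_l\preceq2^{8l}/\d$.

Suppose that $l\ge n$ and that $\G_l$ holds before and after resampling. Take a geodesic to $p\in\mathcal T_k$, and let $v$ be its last site in $A_l\cup\{t\le T_0\}$. The rest of it avoids $A$, so $G(p)-G^A(p)\le G(v)-G^A(v)$. We have $T_0\le t(v)\le T_l$. By (G2), (G3) and the definition of $A_l$,
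\[
|x_{z_k}(v)|\le K\d T_l\le K2^l\d\,t(v).
\]
The same holds with the two configurations exchanged. Hence $|X_k-X_k^A|\le Z_l+Z_l^A$. The probability that the first admissible index exceeds $l$ is at most $C_P2^{-lP}$. H\"older's inequality and summation over $l$ give the first bound in \eqref{res}. The second follows from $X^{(n)}=\E[X-X^{A_n}|\F_{A_n}]$.

Put $B=A_{n+1}\setminus A_n$ and $\tilde X_k=\E[X_k\,|\,\F_{A_n\cup(B\cap\mathcal C_k)}]-\E X_k$. Given $\F_{A_n}$, the $\tilde X_k$ are independent with means $X_k^{(n)}$. So $\E\prod\tilde X_k=\E\prod X_k^{(n)}$. Also
\[
\|X_k^{(n+1)}-\tilde X_k\|_m\le\|X_k-X_k^{B\setminus\mathcal C_k}\|_m\le C_P2^{-nP}/\d .
\]
Here we used \eqref{res} and the fact that the last difference vanishes when $\G_n$ holds in both configurations. By H\"older's inequality, $\E\prod X_k^{(n+1)}$ and $\E\prod X_k^{(n)}$ differ by at most $C_P2^{-nP}\d^{-m}$. Since $X_k^{(n)}=X_k-\E X_k$ for large $n$, summation gives \eqref{local}. \qed

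\subsection{Reduction to the Model without Sources}
Fix $\omega\in(0,1)$ and choose $n$ so that $\la=2^n\in[\tau^\omega,2\tau^\omega)$. Then $\la$-rare and $\tau$-rare mean the same. Put $\Phi_k=G(q_{z_k}(M-1))$; it involves only homogeneous weights.

\begin{lemma}\label{repl}
If $X$ is a smooth observable of $W(z_k,\e)$, then
\[
\big|X^{(n)}-(\E DX)\,\Phi_k^{(n)}\big|\preceq\la^{16}\e\d^{-2}.
\]
\end{lemma}

\noindent{\bf Proof.}
Write $z=z_k$, $T=T_n$, $A=A_n$ and $\th(S)=(\la/S)^{1/3}$, so that $\th(T)\le\d$. Put $S_l=\lfloor2^{l-R}(M-1)\rfloor$ for $0\le l\le R$, with $R$ maximal subject to $S_0\ge C_0T$. Then $R=O(\log\tau)$. Define
\[
d_l=G(q_z(S_l))-G^A(q_z(S_l)).
\]
By \eqref{res}, $|d_l|$ and $|X-X^A|$ are $\preceq\la^8/\d$. Since $\e\d^{-2}=1/(\d\tau)$, contributions of $\tau$-rare events can be neglected below.

By Lemma \ref{two}, outside a $\tau$-rare event, the geodesics in both configurations pass through $J_z(S,\th(S))$ at each of the times $S=T,S_0,\dots,S_R$ that they reach. Apply Lemma \ref{compare} with $J=J_z(T,\th(T))$, which has $O(\la\d^{-2})$ sites. Outside that event,
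\begin{equation}\label{dl}
|d_{l+1}-d_l|\le2\Delta_l,\qquad |G(p)-G^A(p)-d_R|\le2\Delta_R\quad(p\in W(z,\e)),
\end{equation}
where $\Delta_l$ is independent of $\F_A$ and $\E\Delta_l\le C\la^2\d^{-2}S_l^{-1/3}$. Together with \eqref{smoothdef}, this gives
\[
|X-X^A-d_R\,DX|\le2\Delta_R+\e|d_R|(|d_R|+\d^{-1}).
\]
Conditioning on $\F_A$ yields $|X^{(n)}-\E[d_R\,DX|\F_A]|\preceq\la^{16}\e\d^{-2}$. As $\Phi_k^{(n)}=\E[d_R|\F_A]$, it remains to replace $DX$ by its mean.

Put $U_l=\E[DX|\F_{S_l}]-\E DX$. The variable $d_l$ depends only on $\F_{S_l}$ and on the resampled weights. Therefore
\begin{equation}\label{tele}
\E[d_R(DX-\E DX)|\F_A]=\E[d_0U_0|\F_A]+\sum_{l=1}^R\E[(d_l-d_{l-1})U_l|\F_A].
\end{equation}
To bound $U_l$, resample all weights up to time $S_l$. Outside a $\tau$-rare event, the heights in the window change by at most the largest change on $J_z(S_l,\th(S_l))$. By Lemma \ref{chain}(ii) in the homogeneous environment, that change is $\preceq\la S_l^{1/3}$. From \eqref{smoothdef} and $|DX|\le1$ we get $|U_l|\preceq\e\la S_l^{1/3}$. In particular $|U_l|\le\e\la^2S_l^{1/3}$ outside a $\tau$-rare event.

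The first term of \eqref{tele} is thus $\preceq\la^{10}\e\d^{-2}$ in absolute value. By \eqref{dl}, each of the other $O(\log\tau)$ terms is $\preceq\la^4\e\d^{-2}$ in absolute value. \qed

\medskip
Let $\mu_S(z)=\langle G(q_{z_1}(S)),\dots,G(q_{z_m}(S))\rangle$ in the homogeneous model. Apply \eqref{local} to $(X_k)$ and to $(\Phi_k)$, and exchange the factors one at a time by Lemma \ref{repl} and \eqref{res}. The error is $O(\la^{8m+8}\d^{-m}/\tau)$. With $\omega=(1-\nu)/(8m+8)$ we obtain
\begin{equation}\label{univ}
\langle X_1,\dots,X_m\rangle=\mu_{M-1}(z)\prod_k\E DX_k+O(\d^{-m}\tau^{-\nu}).
\end{equation}
In the homogeneous model take $X_k=G(q_{z_k}(S))$. This shows that $|\mu_S-\mu_{M-1}|\le C\d^{-m}\tau^{-\nu}$ for all large $S$. Since $\e$ can be arbitrarily small, $\mu_S(z)$ has a limit $\mu(z)$. Moreover \eqref{univ} holds with $\mu(z)$ in place of $\mu_{M-1}(z)$. This limit does not depend on the sources.

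\subsection{Connection to the External Sources}
It remains to show that $\mu(z)=\Hf(z)$. Joint cumulants of order at least two are polynomials in mixed centered moments. By \eqref{univ}, for fixed $\d$, the cumulant $\kappa(G(p_1),\dots,G(p_m))$ converges as $\e\to0$ to a number $\kappa_\infty(z_1,\dots,z_m)$. The convergence is uniform in the sources, the slopes and the sites $p_k\in W(z_k,\e)$. We compute this number by choosing convenient sources, now in the original environment $\mathcal E_0$.

Take $\g_-=z_1$, fix $S\ge1$, and put $\Sigma=\sum_{j=0}^Sw(0,j)$. Let $G'(n)$ be the passage time from $(0,S+1)$ to $(S,n)$, both endpoints included. Then
\[
\Sigma\le G(S,n)-G'(n)\le G(S,S).
\]
As $n\to\infty$, column $0$ yields weight $\a\g_-/(1-\a\g_-)$ per step. Paths confined to columns $1,\dots,S$ have a strictly smaller rate, by the homogeneous case of \eqref{up} with a closed interval $J\subset(\a,\g_-)$. So with probability tending to one, the geodesics to $(S,n)$ pass through $(0,S+1)$. Hence $G(S,n)-G'(n)\to\Sigma$ in every $L^P$. The variable $G'(n)$ is independent of rows $0,\dots,S$. For sites $p_2,\dots,p_m$ in these rows it follows that
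\begin{equation}\label{source}
\lim_{n\to\infty}\kappa\big(G(S,n),G(p_2),\dots,G(p_m)\big)=\kappa\big(\Sigma,G(p_2),\dots,G(p_m)\big).
\end{equation}
Note that $\zeta(S,n)=z_1$ for large $n$.

\medskip\noindent{\bf $\bullet$ Two slopes.}
Take also $\g_+=1/z_2$ and $p_2=(n',S)$. After \eqref{source}, let $n'\to\infty$ and use the same argument for row $0$. The limit is the covariance of $\sum_{j\le S}w(0,j)$ and $\sum_{i\le S}w(i,0)$. This is the variance of $w(0,0)$, which has parameter $z_1/z_2$. Letting $S\to\infty$ gives
\[
\kappa_\infty(z_1,z_2)=\frac{z_1/z_2}{(1-z_1/z_2)^2}=\frac{z_1z_2}{(z_1-z_2)^2}.
\]

\noindent{\bf $\bullet$ Three or more slopes.}
Take $\g_+=\a$ and $p_k=q_{z_k}(S)$ for $k\ge2$. Let $\g=\g_-$ vary over an interval $[\g',\g'']\subset(\a,z_2)$, and put $Q_S(\g)=\kappa(G(p_2),\dots,G(p_m))$. The laws of the weights $w(0,j)$, $j\le S$, form an exponential family with parameter $\log\g$ and statistic $\Sigma$. So the right side of \eqref{source} equals $\g Q_S'(\g)$.

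Thus $\g Q_S'(\g)\to\kappa_\infty(\g,z_2,\dots,z_m)$ uniformly as $S\to\infty$, and the limit is continuous in $\g$. On the other hand, $Q_S(\g)\to\kappa_\infty(z_2,\dots,z_m)$, which does not depend on $\g$. Therefore
\[
\int_{\g'}^{\g''}\kappa_\infty(\g,z_2,\dots,z_m)\frac{d\g}\g=0
\]
for every such interval, and $\kappa_\infty=0$ for $m\ge3$.

The moment--cumulant formula now gives $\mu(z)=\Hf(z)$. This proves Theorem \ref{smooth}. \qed

\section{Distribution Functions}\label{df}
\subsection{Removing the Smoothness}
In this subsection $G$ also denotes the vector of heights at a finite subset of $W(z,\e)$.

\begin{lemma}\label{tail}
Fix $T$. Let $z\in I\cap[z_-,z_+]$, and let $\psi$ be any function with $|\psi|\le1$. As $\e\to0$, uniformly in all the other data,
\begin{align}
\big\|\E[\psi(G+\one)-\psi(G)\,|\,\F_T]\big\|_1&\to0,\label{shift}\\
\big\|\E[\psi(G)\,|\,\F_T]-\E\psi(G)\big\|_1&\to0.\label{forget}
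\end{align}
\end{lemma}

\noindent{\bf Proof.}
Let $\eta>0$. Apply Lemmas \ref{two} and \ref{compare} with $\th=S^{-1/6}$, and with $J$ the whole line of some time $T'$. Recall that $\Delta$ is an integer. We find $S=S(T',\eta)$ such that, for all small $\e$, with probability at least $1-\eta$,
\begin{equation}\label{coal}
G(p)=G(q_z(S))+\xi(p)\quad\text{for all }p\in W(z,\e).
\end{equation}
Here $\xi$ depends only on the weights after time $T'$.

Put $S_0=T$, $S_{l+1}=S(S_l+1,\eta)$, and $U_l(s)=\E[\psi(G+s\one)|\F_{S_l}]$. For $s=0,1$ these are martingales bounded by $1$. By orthogonality of the increments there is $l\le\lceil\eta^{-2}\rceil$ with
\[
\|U_{l+1}(s)-U_l(s)\|_1\le2\eta\qquad(s=0,1).
\]
Let $\Theta$ add one to the weight at time $S_l+1$ on the rightmost geodesic to $q=q_z(S_{l+1})$. This map acts only on the weights up to time $S_{l+1}$, and it raises $G(q)$ by one. It is injective, because afterwards every geodesic to $q$ uses the modified site. It multiplies the probability of each configuration by $\a^2$. Hence $\E[U\circ\Theta]\le\a^{-2}\E U$ for all $U\ge0$.

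By \eqref{coal}, before and after applying $\Theta$, we have $G\circ\Theta=G+\one$ with probability at least $1-C\eta$. So $\|U_{l+1}(0)\circ\Theta-U_{l+1}(1)\|_1\le C\eta$. Consecutive terms of the list
\[
U_l(0)=U_l(0)\circ\Theta,\qquad U_{l+1}(0)\circ\Theta,\qquad U_{l+1}(1),\qquad U_l(1)
\]
are therefore within $C\eta$ in $L^1$. Conditioning on $\F_T$ proves \eqref{shift}.

For \eqref{forget}, resample $A=\{t\le T\}$ and use \eqref{coal} with $T'=T$. With probability at least $1-2\eta$ we have $G^A=G-d\,\one$, where $d=G(q_z(S))-G^A(q_z(S))$. The integer $d$ is bounded by the sum of the old and new weights in $A$, so it is tight. It is determined by $\F_S$ and the new weights. Condition on these, and apply \eqref{shift} at time $S$ to the translates of $\psi$. We get $\|\E[\psi(G)-\psi(G^A)|\F_T]\|_1\le4\eta+o(1)$. \qed

\begin{proposition}\label{lip}
For fixed $\d$, the left side of \eqref{smootheq} tends to zero as $\e\to0$, uniformly over the sources, the slopes and all observables $X_k$ of $W(z_k,\e)$, smooth or not.
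\end{proposition}

\noindent{\bf Proof.}
Let $X_k=f_k(G)$. For a large integer $R$ put $\bar f_k(x)=R^{-1}\sum_{s=0}^{R-1}f_k(x+s\one)$ and $\bar X_k=\bar f_k(G)$. Then $D\bar f_k$ is $2/R$-Lipschitz. For $\e\le2/R$, Theorem \ref{smooth} applies to the $\bar X_k$ with width $2/R$, and its error is $O(R^{-1/2})$.

Keep $R$ and $n$ fixed and let $\e\to0$. By \eqref{shift}, $\E D\bar X_k-\E DX_k\to0$. Since $|\bar f_k-f_k|\le R$, \eqref{forget} shows that $\bar X_k^{(n)}-X_k^{(n)}\to0$ in every $L^P$. By Lemma \ref{dec}, the mixed moments of $(X_k)$ and $(\bar X_k)$ differ by at most $C2^{-n}+o(1)$. Now let $n\to\infty$, and then $R\to\infty$. \qed

\subsection{Proof of Theorem \ref{main}}
We show that an indicator becomes a Lipschitz function of earlier heights once the late weights have been averaged out. Put
\[
\la=\tau^{c_0/2},\qquad S=\lceil\la\d^{-3}\rceil<M,\qquad\th=\d\la^{-1/6},\qquad\rho=\lceil\la/\d\rceil,\qquad J_k=J_{z_k}(S,\th).
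\]
By \eqref{hyp}, $\rho=o(\s_k)$. Also, errors that are $O(\tau^{-P})$ for every $P$ are negligible in \eqref{maineq}.

\medskip\noindent{\bf $\bullet$ Averaging.}
For $x\in\Z^{J_k}$ define
\[
H_{x,p}(h)=\P\Big[\max_{v\in J_k}(x_v+L(v,p))\le h\Big],\quad
\phi_k(x)=\P\Big[\max_{v\in J_k}(x_v+L(v,p))\le h_p\ \ \forall p\in V_k\Big].
\]
Let $G_k=(G(v))_{v\in J_k}$ and $x^\circ_v=\lfloor g_{z_k}(v)\rfloor$. By Lemmas \ref{cone}, \ref{two} and \ref{chain}(ii), outside a $\tau$-rare event three things hold. The geodesics to $V_k$ stay in $\mathcal C_k$ from time $S$ on. They meet $J_k$. And $\|G_k-x^\circ\|<\rho$, because $\th^2S+1/\th=O(\la^{2/3}/\d)$.

Heights computed with paths that stay in the respective sectors after time $S$ are conditionally independent given $\F_S$. So each indicator in \eqref{maineq} can be replaced by its conditional expectation. Since the geodesics meet $J_k$, this expectation equals $\phi_k(G_k)$ up to $O(\tau^{-P})$ in $L^1$. Thus
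\begin{equation}\label{avg}
\big\langle 1_{\{Y_1\le0\}},\dots,1_{\{Y_m\le0\}}\big\rangle=\langle\phi_1(G_1),\dots,\phi_m(G_m)\rangle+O(\tau^{-P}).
\end{equation}

\noindent{\bf $\bullet$ Regularity of $\phi_k$.}
Let $B$ be the box $\|x-x^\circ\|\le3\rho$. Uniformly in $x\in B$ and $h$,
\begin{equation}\label{sand}
\P[G(p)\le h-4\rho]-o(1)\le H_{x,p}(h)\le\P[G(p)\le h+4\rho]+o(1).
\end{equation}
By \eqref{hyp}, $H_{x,p}(h)\ge c_0/2$ for $h\ge h_p-3\s_k/4$. By Lemma \ref{rsk}(ii), $\log H_{x,p}$ is concave. Hence for $h\ge h_p-\s_k/2$,
\[
H_{x,p}(h)-H_{x,p}(h-1)\le\log H_{x,p}(h)-\log H_{x,p}(h-1)\le C/\s_k .
\]
For $x,y\in B$ at distance $d$ this gives
\[
|\phi_k(x)-\phi_k(y)|\le\sum_{p\in V_k}\big(H_{x,p}(h_p+d)-H_{x,p}(h_p-d)\big)\le Cd/\s_k .
\]
In case (b) we have $\Psi_k(0)\ge c_0$ and $D\phi_k(x)=H_{x,p}(h_p-1)-H_{x,p}(h_p)$. By \eqref{sand} and \eqref{llt}, $\s_kD\phi_k\to-\Psi_k'(0)$ uniformly on $B$.

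We now extend $\s_k\phi_k$ beyond the box. Fix $v_0\in J_k$ and write $x=x^\circ+s\one+y$ with $y_{v_0}=0$. Let $\bar s$ be $s$ truncated to $[-\rho,\rho]$. Let $\bar y$ be $y$ truncated in each coordinate to $[-2\rho,2\rho]$. Put
\[
f_k(x)=\s_k\phi_k(x^\circ+\bar s\one+\bar y)-e_k(s-\bar s),
\]
with $e_k=0$ in case (a) and $e_k=\Psi_k'(0)$ in case (b). This function is $C$-Lipschitz, and it equals $\s_k\phi_k$ when $\|x-x^\circ\|\le\rho$. In case (b), $Df_k\to-\Psi_k'(0)$ uniformly on $\Z^{J_k}$. Since $|f_k(G_k)|\preceq\s_k$, we may replace $\phi_k(G_k)$ by $f_k(G_k)/\s_k$ in \eqref{avg}.

\medskip\noindent{\bf $\bullet$ The Wick formula.}
The vectors $G_k$ involve only homogeneous weights. In the homogeneous model $J_k\subset W(z_k,4\th)$, because $\th^3S\to\infty$. So $f_k(G_k)/C$ is an observable of that window, and $\th=o(\d)$.

In case (a) apply Proposition \ref{lip}. Here $\s_k$ is bounded by a power of $\tau$, so
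\[
\E Df_k(G_k)=\s_k\big(\P[Y_k\le-1]-\P[Y_k\le0]\big)+o(1)=-\s_k\P[Y_k=0]+o(1).
\]
In case (b) the oscillation of $Df_k$ tends to zero. So \eqref{smoothdef} holds for some width $\e'\ge4\th$ with $\e'=o(\d)$, and Theorem \ref{smooth} applies. Lemma \ref{rsk}(ii) and \eqref{llt} give $\s_k\P[Y_k=0]\to\Psi_k'(0)$, so the last display is valid again. In both cases
\[
\langle f_1(G_1),\dots,f_m(G_m)\rangle=(-1)^m\Hf(z)\prod_k\s_k\P[Y_k=0]+o(\d^{-m}).
\]
As $\Hf(z)=0$ for odd $m$, this proves \eqref{maineq}. \qed

\medskip\noindent{\bf Proof of Corollary \ref{cor}.}
The first claim follows from Lemma \ref{rsk}(ii) and \eqref{llt}. Write each indicator $1_{\{Y_k\le0\}}$ as its mean plus its centered part, and expand the product. Terms with one centered factor have mean zero. By Theorem \ref{main}, those with two give the stated sum. A term with a set $B$ of three or more centered factors is $O(\prod_{k\in B}(\d\s_k)^{-1})$. It is absorbed in the error, because $\d\s_k\to\infty$. \qed

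\section{Conclusion}\label{end}
We have determined the leading dependence between the scaling windows of the PNG model with external sources. A window enters only through its slope and its response to a uniform shift of the height. The responses are combined by Wick's formula. The pair kernel $zz'/(z-z')^2$ is the variance of the corner weight shared by two sources whose facets have slopes $z$ and $z'$. It does not depend on the times of the windows, or on whether their own laws are of Airy, GOE$^2$ or Gaussian type.

Some cases are not settled here. When $\d\to0$ and a window contains several sites, we have proved the formula for smooth observables but not for the distribution function itself. We have not reached the endpoint $\nu=1$ in Theorem \ref{smooth}. Finally, the slopes stay away from $\a$ and $1/\a$, and we assume $\g_+\g_-<1$, without which the limit shape has no curved part.

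\end{document}
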